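\documentclass[12pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gl}{\lambda}

\begin{document}

\title{The number of $H$-colorings of an odd torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the (weighted) number of homomorphisms from the discrete torus $\Z_m^n$ to a fixed graph $H$. For even $m$, Jenssen and Keevash found the asymptotics of $Z$ as $n\to\infty$ and the structure of a typical homomorphism. They asked what happens for odd $m$, when the torus is not bipartite. We answer this for every odd $m$ and every $H$. A typical homomorphism differs from a unique ground state only in defects of bounded size, and
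$$
Z=\left(1\pm e^{-\Omega(n)}\right)\eta^{m^{n-1}}\sum_{\Phi}\exp\{L_1(\Phi)+\dots+L_\ell(\Phi)\},
$$
where $\eta$ and $\ell$ are explicit constants, $\Phi$ runs over the ground states and the $L_j$ are the first terms of a cluster expansion. For example, the number of proper $4$-colorings of $\Z_3^n$ is asymptotic to
$$
18\cdot 2^n\cdot 2^{3^{n-1}}\exp\left\{2(3/2)^{n-1}\right\}.
$$
An even torus has boundedly many ground states, but an odd one can have $n!$ of them. The main step is a stability theorem for ground states that does not require classifying them.
\end{abstract}

\section{Introduction}

The discrete torus $\Z_m^n$ is the graph on $N=m^n$ points in which $x$ is adjacent to $x\pm e_i$ for $1\le i\le n$. Let $H$ be a graph on $[q]$, loops allowed, with vertex weights $\gl_1,\dots,\gl_q>0$. An {\em $H$-coloring} is a homomorphism $f:\Z_m^n\to H$, and its weight is $\prod_x\gl_{f(x)}$. Write $Z$ for the total weight of all $H$-colorings. For fixed $m$ and $H$ and large $n$, how large is $Z$, and what does a random $H$-coloring (chosen with probability proportional to weight) look like?

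For even $m$ these questions have a long history. Korshunov and Sapozhenko \cite{KS} found the asymptotic number of independent sets in the hypercube ($m=2$). Galvin \cite{G3} did the same for its proper $3$-colorings, and Kahn and Park \cite{KP4} for its proper $4$-colorings. Engbers and Galvin \cite{EG} found the rough structure of a random $H$-coloring for all $H$ and all even $m$, and Jenssen and Perkins \cite{JP} showed how to combine Sapozhenko's containers \cite{Sap} with the cluster expansion.

The even case was completed by Jenssen and Keevash \cite{JK}. They showed that a random $H$-coloring is a sparse perturbation of one of boundedly many phases, each of which uses one set of colors on the even points and another on the odd points, and they deduced the asymptotics of $Z$. All of these arguments rest on the bipartition of the torus, and Jenssen and Keevash raised the following question.

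\begin{question}\label{q}
To what extent do these results carry over to odd $m$?
\end{question}

The closest earlier work on Question \ref{q} is by Arras and Joos \cite{AJ}, and concerns the graph $H$ that encodes independent sets. They counted the maximum independent sets of $\Z_m^n$ for odd $m$ and gave lower bounds on the number of all independent sets. Our purpose is to answer the question for arbitrary $H$. As far as we know the result is new even for proper $4$-colorings of $\Z_3^n$.

Fix $m\ge3$, and assume that $H$ has a closed walk of length $m$ (otherwise $Z=0$). For $A,B\subseteq[q]$ put $\gl(A)=\sum_{c\in A}\gl_c$, and write $A\sim B$ if every member of $A$ is adjacent to every member of $B$. Let
$$
\eta=\max\Big\{\prod_{t\in\Z_m}\gl(A_t):\ A_t\sim A_{t+1}\mbox{ for all }t\in\Z_m\Big\},
$$
and call a maximizing sequence $(A_t)$ a {\em pattern}. A {\em line} is a set $\{x+te_i:t\in\Z_m\}$. A {\em ground state} is an assignment $\Phi$ of a list $\Phi(x)\subseteq[q]$ to each point such that the lists along every line form a pattern. An example is $\Phi(x)=A_{x_1+\dots+x_n}$. Write $\cG$ for the set of ground states. Every choice of colors from the lists of a ground state is an $H$-coloring, and these choices have total weight
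$$
Z_0=\eta^{N/m}.
$$

A {\em defect} of $f$ relative to $\Phi$ is a point $x$ with $f(x)\notin\Phi(x)$. Let $Z_0z_j(\Phi)$ be the weight of the $H$-colorings with exactly $j$ defects, and define $L_j(\Phi)$ by the identity of formal power series
$$
\ln\sum_{j\ge0}z_j(\Phi)t^j=\sum_{j\ge1}L_j(\Phi)t^j .
$$
Thus $L_1=z_1$ and $L_2=z_2-z_1^2/2$. These numbers can be computed from the local formula (\ref{w}) below. Finally, fix $\rho\in(0,1)$ such that $\gl(B)\le\rho\gl(A)$ whenever $A$ occurs in a pattern and $B\subsetneq A$, and fix an integer $\ell\ge1$ with $m\rho^{\ell+1}<1$.

\begin{thm}\label{count}
For every $m\ge3$ and every weighted graph $H$ with a closed walk of length $m$,
$$
Z=\left(1\pm e^{-\Omega(n)}\right)Z_0\sum_{\Phi\in\cG}\exp\{L_1(\Phi)+\dots+L_\ell(\Phi)\}.
$$
\end{thm}

Implied constants depend only on $m$, $H$, the weights, $\rho$ and $\ell$. The proof does not use the parity of $m$. For even $m$ the conclusion is due to Jenssen and Keevash.

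Our starting point is the way Galvin \cite{G} dispenses with bipartiteness when counting independent sets in regular graphs. He covers the independent sets by containers and distinguishes two cases. If there is no nearly maximum independent set, the count inside each container drops by enough to pay for the number of containers. If there is one, the graph is nearly bipartite and a sharper method applies. We apply this dichotomy to each container separately, first on the whole torus and then again around each large cluster of defects. For the second case to be useful we need to know that a container which is consistent on most lines is near a true ground state. This is Lemma \ref{stab}, the main new ingredient.

\medskip

Theorem \ref{count} is derived from a structural statement. Join two points if they are at distance at most $2$, and call the resulting components of a set of points its {\em clusters}. Say that $f$ is {\em close} to $\Phi$ if every cluster of defects has at most $\ell$ points. Let $Z_0\,\Xi(\Phi)$ be the weight of the $H$-colorings that are close to $\Phi$.

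\begin{thm}\label{structure}
Under the same hypotheses, with probability $1-e^{-\Omega(n)}$ a random $H$-coloring is close to exactly one ground state, and
$$
Z=\left(1\pm e^{-\Omega(n)}\right)Z_0\sum_{\Phi\in\cG}\Xi(\Phi).
$$
Moreover $|\cG|\le\exp\{n^{O(1)}\}$, and any two ground states differ at $\Omega(N)$ points.
\end{thm}

What does not carry over from even $m$ is the short list of phases. Let $m=3$ and let $H$ have as vertices the group of $24$ unit quaternions $\pm1,\pm i,\pm j,\pm k,(\pm1\pm i\pm j\pm k)/2$, all of weight $1$, with two adjacent if their inner product is $-1/2$. The vertices of a triangle sum to zero, so patterns consist of singletons and every $H$-coloring is a ground state. Take non-commuting $g,h$ of order $3$; both have real part $-1/2$. For each permutation $\pi$ of $[n]$ the map
$$
x\mapsto g^{x_{\pi(1)}}h^{x_{\pi(2)}}g^{x_{\pi(3)}}h^{x_{\pi(4)}}\cdots
$$
is an $H$-coloring, and its values at the points $e_i$ and $e_i+e_j$ determine $\pi$. So $|\cG|\ge n!$. In particular, ground states need not be functions of boundedly many linear forms.

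\medskip

For proper colorings the ground states can be listed for all $q\ge3$ and all odd $m$ (see Section \ref{sec-col}). We record the first few formulae that result. Here $c_q(G)$ is the number of proper $q$-colorings of $G$.

\begin{cor}\label{col}
With $\sigma=(3/2)^{n-1}$ we have, as $n\to\infty$,
\begin{eqnarray*}
c_4(\Z_3^n)&=&(1+o(1))\,18\cdot2^n\cdot2^{3^{n-1}}e^{2\sigma},\\
c_5(\Z_3^n)&=&(1+o(1))\,45\cdot2^n\cdot4^{3^{n-1}}e^{3\sigma},\\
c_6(\Z_3^n)&=&(1+o(1))\,90\cdot4^n\cdot8^{3^{n-1}}e^{3\sigma}.
\end{eqnarray*}
\end{cor}

The lemmas on ground states and containers are in Section \ref{sec-tools}. The two theorems are proved in Section \ref{sec-proof} and the corollary in Section \ref{sec-col}.

\section{Tools}\label{sec-tools}

We first remove the weights from the description of ground states. Call a finite graph $R$ (loops allowed) {\em rigid} if it has a closed walk of length $m$ and, for every closed walk $(v_t)_{t\in\Z_m}$, the only common neighbor of $v_{-1}$ and $v_1$ is $v_0$. If $R$ is rigid then so is the product $R\times R$, in which adjacency is required in both coordinates. Let $\cP$ be the graph whose vertices are the patterns, with $(A_s)$ adjacent to $(B_s)$ if $A_s\sim B_s$ for all $s$.

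\begin{lemma}\label{pattern}
The graph $\cP$ is rigid. Reading off the patterns on the lines in direction $n$ is a bijection from $\cG$ to the set of homomorphisms $\Z_m^{n-1}\to\cP$.
\end{lemma}

\pf By maximality, in any pattern
\begin{equation}\label{max}
A_t\mbox{ is the set of all colors adjacent to every member of }A_{t-1}\cup A_{t+1}.
\end{equation}
The cyclic shifts of a pattern form a closed walk of length $m$ in $\cP$. Write any closed walk of length $m$ as an $m\times m$ array of sets, with the patterns as rows. Each column has weight at most $\eta$ and the product of the column weights is $\eta^m$, so every column is a pattern. This gives the bijection. By (\ref{max}) it also shows that each row is determined by the two rows next to it, which is rigidity. \qed

\medskip

For $J\subseteq[n]$, the {\em $J$-subcube} through $x$ consists of the points that agree with $x$ outside $J$. A {\em slice} in direction $j$ is obtained by fixing $x_j$. For a real function $g$ on a cube or subcube, with the uniform measure, put
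$$
b_j(g)=\E\,\big|\,\E[g\mid x_j]-\E g\,\big|.
$$
This is a seminorm, and on a $k$-dimensional cube
\begin{equation}\label{moment}
\sum_j b_j(g)\le\sqrt{2k}\,\left(\E|g|^{4/3}\right)^{3/4}.
\end{equation}
Indeed, $b_j(g)=\E[gh_j]$, where $h_j$ is a suitable $\pm1$-valued function of $x_j$ minus its mean. The $h_j$ are independent and centered, with $\E h_j^2\le1$ and $\E h_j^4\le4$. So $\E(\sum h_j)^4\le4k^2$, and H\"older's inequality gives (\ref{moment}).

Given a homomorphism $\Phi$, say that directions $i$ and $j$ are {\em twins at $x$} if $\Phi(x+e_i)=\Phi(x+e_j)$.

\begin{lemma}\label{twin}
Let $R$ be rigid with $r$ vertices, let $\Phi:\Z_m^n\to R$ be a homomorphism, and let $Y$ be the preimage of a set of vertices of $R$.
\begin{enumerate}
\item[(i)] If the directions in $J$ are twins at $x$, then they are twins throughout the $J$-subcube through $x$, and on that subcube $\Phi$ depends only on the sum of the coordinates.
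\item[(ii)] If $Y\ne\emptyset$, then $Y$ has density at least $m^{-r}$ and contains a point with at most $m^2r$ non-zero coordinates.
\item[(iii)] $\sum_j b_j(1_Y)\le2r$.
\end{enumerate}
\end{lemma}

\pf (i) Let $i,j\in J$ be distinct. The vertex $\Phi(x-e_i+e_j)$ is adjacent to $\Phi(x-e_i)$ and to $\Phi(x+e_j)=\Phi(x+e_i)$. By rigidity, applied to the line through $x$ in direction $i$, it equals $\Phi(x)$. So the directions in $J$ are twins at $x-e_i$, and by repetition on the whole subcube. Hence $\Phi$ is invariant there under translation by each $e_i-e_j$.

(ii) The density bound is trivial for $n\le r$. If $n>r$ and $x\in Y$, then two distinct directions $i,j$ are twins at $x$, so $x+t(e_i-e_j)\in Y$ for all $t$. Thus $Y$ meets every slice in direction $i$, and the bound follows by induction. Next, if $x\in Y$ has more than $m^2r$ non-zero coordinates, then some $m$ of them are equal and lie in directions that are twins at $x$. By (i), setting these to zero gives another point of $Y$.

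(iii) Fix $j$, and let $J(x)$ be the set of twins of $j$ at $x$, including $j$. By (i), $J(y)\supseteq J(x)$ for each $y$ in the $J(x)$-subcube through $x$, and (i) applied at $y$ then gives $J(y)=J(x)$. So these subcubes partition $\Z_m^n$. In each one of dimension at least $2$, the set $Y$ is equally distributed among the values of $x_j$. Therefore $b_j(1_Y)=b_j(1_{Y_j})\le2\,\E1_{Y_j}$, where $Y_j=\{x\in Y:J(x)=\{j\}\}$. Each point lies in at most $r$ of the sets $Y_j$. \qed

\medskip

A pair of homomorphisms to $R$ is a homomorphism to $R\times R$. So (ii) and (iii), with $r^2$ in place of $r$, apply to the set on which two homomorphisms differ. Taking $R=\cP$, we see that a ground state is determined by its values at $n^{O(1)}$ fixed points, so that
\begin{equation}\label{few}
|\cG|\le\exp\{n^{O(1)}\}.
\end{equation}
We also see that distinct ground states differ on a constant fraction of the lines in direction $n$. Since all patterns have the same weight, no pattern is contained term by term in another. Hence there is a constant $\gamma>0$ such that
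\begin{equation}\label{far}
|\{x:\Phi'(x)\not\subseteq\Phi(x)\}|\ge\gamma N\quad\mbox{for all distinct }\Phi,\Phi'\in\cG.
\end{equation}

\medskip

Our next lemma will let us glue together homomorphisms defined on slices.

\begin{lemma}\label{ext}
Let $R$ be rigid, and let $B$ be the subgraph of $\Z_m^n$ induced by the points with at least one zero coordinate. If $n$ is large enough in terms of $m$ and $R$, then every homomorphism $\Psi:B\to R$ extends to a homomorphism $\Z_m^n\to R$.
\end{lemma}

\pf Let $R$ have $r$ vertices and put $M=mr+mr^{\binom{mr}{m}}$. Write $x^S$ for $x$ with the coordinates in $S$ set to zero. Call an $M$-set $J\subseteq[n]$ {\em good} for $x$ if $x$ is constant on $J$ and $\Psi(x^S)$ takes the same value for all $m$-sets $S\subseteq J$. By Ramsey's theorem, every sufficiently large set of directions contains a set that is good for each of two given points.

We claim that two sets $J,J'$ that are good for $x$ give the same value. Take $J_0\subseteq J$ of size $mr$. By the pigeonhole principle there is an $m$-set $S'\subseteq J'\setminus J_0$ such that the function $S\mapsto\Psi(x^S+e_j)$, defined on the $m$-subsets of $J_0$, is the same for all $j\in S'$. There is then an $m$-set $S\subseteq J_0$ such that $\Psi(x^{S'}+e_i)$ is the same for all $i\in S$. The $S'$-subcube through $x^S$ and the $S$-subcube through $x^{S'}$ lie in $B$, and $m$ equal coordinates sum to zero. So Lemma \ref{twin}(i) gives $\Psi(x^S)=\Psi(x^{S\cup S'})=\Psi(x^{S'})$, proving the claim.

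Let $\Phi(x)$ be this common value. If $x$ and $y$ are adjacent in direction $l$, take $J\not\ni l$ good for both. For an $m$-set $S\subseteq J$ the points $x^S$ and $y^S$ are adjacent, so $\Phi$ is a homomorphism. If $x_l=0$, take a good $J\not\ni l$ on which $j\mapsto\Psi(x+e_j)$ is constant. Then $\Psi(x^S)=\Psi(x)$ by Lemma \ref{twin}(i), so $\Phi$ extends $\Psi$. \qed

\medskip

We come to stability. Let $\varphi$ be a homomorphism to $R$ from $\Z_m^n$ with a set $U$ of points deleted, and let $u$ be the density of $U$. Write $d(\varphi,\Phi)$ for the density of the set where $\varphi$ is undefined or differs from $\Phi$, and $d(\varphi)$ for its minimum over all homomorphisms $\Phi:\Z_m^n\to R$.

\begin{lemma}\label{stab}
For every rigid $R$ there is a constant $K$ such that $d(\varphi)\le Kn^{3/4}u$ for all $n\ge1$, $U$ and $\varphi$.
\end{lemma}

What matters later is that the exponent $3/4$ is less than $1$. The plan of gluing approximations on many hyperplanes and then improving the resulting bound is borrowed from the analysis of the Reed--Muller test by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ}.

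\medskip

\pf Let $R$ have $r$ vertices and put $\delta=m^{-r^2}$. Distinct homomorphisms from a cube to $R$ differ on a set of density at least $\delta$. Choose an integer $t$ with $(1-1/m)^t\le\delta/4$, and put $\beta=\delta/(4mt)$. Let $n_0$ be large in terms of $m$ and $R$, and put $\varepsilon=m^{-n_0-1}$ and $K=m/\varepsilon$. We prove the following two statements together by induction on $n$.
\begin{enumerate}
\item[(a)] If $n^{3/4}u\le\varepsilon$ then $d(\varphi)\le\beta$.
\item[(b)] $d(\varphi)\le Kn^{3/4}u$.
\end{enumerate}
Both are trivial if $u=0$ or $n^{3/4}u>\varepsilon$, and this covers $n\le n_0$. So let $n>n_0$ and $0<n^{3/4}u\le\varepsilon$. The asymptotic estimates below involve $K$ only through $Ku\le mn^{-3/4}$, so they do not depend on $n_0$.

We begin (a) by finding a rough approximation. In each direction $i$ there is a slice on which $U$ has density at most $u$, and after a translation it is the slice $x_i=0$. By induction, $\varphi$ is within $\beta$ of a homomorphism $\Phi_i$ on this slice. On the intersection of two of these slices, $\Phi_i$ and $\Phi_j$ differ on a set of density at most $2m\beta<\delta$, so they agree. Every edge of the graph $B$ of Lemma \ref{ext} lies in one of the slices. So the $\Phi_i$ combine to a homomorphism on $B$, which extends to a homomorphism $\Phi$ on $\Z_m^n$. Using just the first $t$ slices,
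\begin{equation}\label{rough}
p:=d(\varphi,\Phi)\le t\beta+(1-1/m)^t\le\delta/2.
\end{equation}

We now show that in fact $p=o(1)$. Let $Y$ be the set where $\varphi$ is undefined or differs from $\Phi$. For a subcube $Q$ let $p_Q$ and $u_Q$ be the densities of $Y$ and $U$ in $Q$, and call $Q$ {\em light} if $u_Q\le u\ln n$. Put $k=\lceil n^{2/3}\rceil$. For light $Q$,
\begin{equation}\label{light}
Kk^{3/4}u_Q=O(n^{-1/4}\ln n).
\end{equation}

Let $Q'$ be any $k$-dimensional subcube. By (b) in dimension $k$, there is a homomorphism $\Phi'$ on $Q'$ within $Kk^{3/4}u_{Q'}$ of $\varphi$. Put $Y'=\{x\in Q':\Phi'(x)\ne\Phi(x)\}$. Then
\begin{equation}\label{approx}
Y\cap Q'\mbox{ and }Y'\mbox{ differ on at most a }Kk^{3/4}u_{Q'}\mbox{ fraction of }Q'.
\end{equation}
Applying Lemma \ref{twin}(iii) to $Y'$ and (\ref{moment}) to $1_Y-1_{Y'}$, we get
$$
\frac1k\sum_j b_j(1_Y|_{Q'})\le\frac{2r^2}{k}+\sqrt{\frac2k}\left(Kk^{3/4}u_{Q'}\right)^{3/4},
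$$
where $j$ runs over the directions of $Q'$.

Now let $Q$ be light, of dimension greater than $k$, and average this inequality over all $k$-dimensional subcubes $Q'$ of $Q$. By the triangle inequality, $b_j(1_Y|_Q)$ is at most the average of $b_j(1_Y|_{Q'})$ over those $Q'$ that have $j$ as a direction. By concavity, the average of $u_{Q'}^{3/4}$ is at most $u_Q^{3/4}$. So by (\ref{light}) some direction $j$ of $Q$ satisfies
\begin{equation}\label{balanced}
b_j(1_Y|_Q)=O\left(n^{-2/3}+n^{-1/3-3/16}\ln n\right)=o(n^{-1/2}).
\end{equation}

Start from $Q=\Z_m^n$. As long as $Q$ is light and has dimension greater than $k$, replace it by a uniformly random slice in a direction satisfying (\ref{balanced}). Both $u_Q$ and $p_Q$ are martingales. By Markov's inequality the final $Q$ is light, and hence $k$-dimensional, with probability at least $1-1/\ln n$. There are at most $n$ steps, each changing $p_Q$ by at most $mb_j(1_Y|_Q)=o(n^{-1/2})$, so the final $Q$ has $\E(p_Q-p)^2=o(1)$.

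It follows that some light $k$-dimensional $Q$ has $p_Q=p+o(1)$. By (\ref{light}) and (\ref{approx}), $p$ is within $o(1)$ of the density of the corresponding set $Y'$, which is either $0$ or at least $\delta$. With (\ref{rough}) this forces $p=o(1)$. So $p\le\beta$ if $n_0$ is large, proving (a).

For (b) we may assume $n^{3/4}u\le\varepsilon/m$. Take $\Phi$ with $d(\varphi,\Phi)\le\beta$. Each slice in direction $n$ satisfies the hypothesis of (a), so on it a homomorphism nearest to $\varphi$ is within $\beta$ of $\varphi$. It is then within $(m+1)\beta<\delta$ of $\Phi$, and so equals $\Phi$ there. Averaging (b) over these $m$ slices gives $d(\varphi,\Phi)\le K(n-1)^{3/4}u$. \qed

\medskip

We turn to containers, assuming from now on that $n$ is large. Let $\Gamma$ be the graph on $\Z_m^n\times[q]$ in which $(x,c)$ and $(y,c')$ are adjacent if $xy$ is an edge of the torus and $cc'$ is not an edge of $H$. We identify a set $C$ of vertices of $\Gamma$ with the lists $C(x)=\{c:(x,c)\in C\}$. In this way $H$-colorings and ground states are independent sets of $\Gamma$. The {\em excess} of $C$ is
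$$
W(C)=\ln\Big(Z_0^{-1}\prod_x\gl(C(x))\Big)\in[-\infty,\infty).
$$
The excess of a line is $\ln(\eta^{-1}\prod\gl(C(x)))$, with the product over its points. The excesses of the lines in any one direction sum to $W(C)$. Call an edge $xy$ of the torus {\em bad} if $C(x)\not\sim C(y)$. Fix a constant $\kappa\in(0,1)$, at most $(\min_c\gl_c/\gl([q]))^2$, so small that the following hold.
\begin{itemize}
\item If all lists are non-empty, deleting an element of $C$ lowers $W(C)$ by at least $\kappa$, and adding one raises it by at most $1/\kappa$.
\item Every line has excess at most $1/\kappa$. A line with no bad edge either carries a pattern, and has excess $0$, or has excess at most $-\kappa$.
\end{itemize}

The next lemma is the algorithm of Kleitman and Winston \cite{KW}, with excess in place of size.

\begin{lemma}\label{cont}
Let $s\ge n$ and $S\subseteq C_0\subseteq\Z_m^n\times[q]$. Suppose that $|S|\le s$, $W(C_0)\le s$ and $C_0\setminus S$ is independent in $\Gamma$. Then there is a family of $\exp\{O(s\ln^2n/n)\}$ sets $C\subseteq C_0$, each with $W(C)\le s/n$, such that every $H$-coloring contained in $C_0$ is contained in one of them.
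\end{lemma}

\pf Summing excesses over all lines shows that any $C$ spans at least $\kappa nW(C)$ edges of $\Gamma$. If $C\subseteq C_0$ then all these edges meet $S$.

Given $f\subseteq C_0$, start with $C=C_0$ and $T=\emptyset$. While $W(C)>s/n$, let $v$ be an element of $C\cap S$ of largest degree in $\Gamma[C]$, with ties broken by a fixed order. Its degree is at least $\kappa nW(C)/s>0$. If $v\in f$, add $v$ to $T$ and delete its neighbors from $C$. Otherwise delete $v$ from $C$.

Throughout, $f\subseteq C$, and the final $C$ is determined by $T$. Each addition to $T$ lowers $W(C)$ by at least $(\kappa^2n/s)W(C)$, so $|T|\le h:=2s\ln n/(\kappa^2n)$. The number of such subsets of $S$ is at most $(es/h)^h=\exp\{O(s\ln^2n/n)\}$. \qed

\medskip

The last lemma is our form of Galvin's dichotomy: a container either holds very little weight or is near a ground state. The use of a maximal matching to produce the saving comes from \cite{Gcol}. Put
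$$
\Delta(C)=\min_{\Phi\in\cG}|\{x:C(x)\ne\Phi(x)\}|.
$$

\begin{lemma}\label{dich}
The $H$-colorings contained in $C$ have total weight at most
$$
Z_0\exp\left\{\max(W(C),0)-\Omega\left(n^{-3/4}\Delta(C)\right)\right\}.
$$
\end{lemma}

\pf We may assume that all lists are non-empty. Write $W=W(C)$, and take a maximal matching of bad edges, of size $\mu$. Color the points independently from their lists, with probabilities proportional to the weights. The edges of the matching are violated independently, each with probability at least $\kappa$. So the weight in question is at most $Z_0e^{W-\kappa\mu}$.

Consider the lines in direction $n$. At most $2\mu$ of them meet the matching, and there is no bad edge within or between the others. Suppose that $\nu$ of these others do not carry a pattern. Then $W\le2\mu/\kappa-\kappa\nu$, and so
$$
W-\kappa\mu\le\max(W,0)+\frac{\kappa^2}{4}\left(\frac{2\mu}{\kappa}-\kappa\nu\right)-\kappa\mu\le\max(W,0)-\frac{\kappa^3}{4}(2\mu+\nu).
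$$
The remaining lines define a homomorphism to $\cP$ from $\Z_m^{n-1}$ with at most $2\mu+\nu$ points deleted. Lemmas \ref{pattern} and \ref{stab} give $\Delta(C)\le mKn^{3/4}(2\mu+\nu)$. \qed

\section{Proof of Theorems \ref{count} and \ref{structure}}\label{sec-proof}

We first use the dichotomy on the whole torus. Apply Lemma \ref{cont} with $S=C_0=\Z_m^n\times[q]$ and $s=O(N)$. If $f$ has more than $Nn^{-1/8}$ defects relative to every ground state, then any $C$ containing it has $\Delta(C)>Nn^{-1/8}$. By Lemma \ref{dich} such $f$ have total weight at most
\begin{equation}\label{global}
Z_0\exp\left\{O(N\ln^2n/n)-\Omega(Nn^{-7/8})\right\}\le Z_0e^{-n}.
\end{equation}

\medskip

Now fix $\Phi\in\cG$; all estimates will be uniform in $\Phi$. For a set $A$ of points let $Z_0w(A)$ be the weight of the $H$-colorings whose set of defects is exactly $A$. Two points that are not defects never conflict, so
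\begin{equation}\label{w}
w(A)=\sum_{\xi}\ \prod_{x\in A}\frac{\gl_{\xi(x)}}{\gl(\Phi(x))}\ \prod_{y\notin A}\frac{\gl(\Phi_\xi(y))}{\gl(\Phi(y))}.
\end{equation}
Here $\xi$ runs over the homomorphisms to $H$ from the graph induced by $A$ that have $\xi(x)\notin\Phi(x)$ for all $x$, and $\Phi_\xi(y)$ is the set of colors in $\Phi(y)$ that are adjacent to $\xi(x)$ for every neighbor $x\in A$ of $y$. In particular $w(A)$ is the product of the values of $w$ on the clusters of $A$. Call a non-empty set with one cluster a {\em polymer}. We shall show that
\begin{equation}\label{tail}
\sum\left\{w(A):A\mbox{ a polymer},\ \ell<|A|\le Nn^{-1/8}\right\}\le e^{-\Omega(n)}.
\end{equation}

We use three facts. First, by (\ref{max}), if $c\notin\Phi(x)$ then each of the $n$ lines through $x$ contains a neighbor of $x$ whose list has a color not adjacent to $c$. Second, two points of the torus have at most two common neighbors. Third, a graph of maximum degree $D$ has at most $(eD)^a$ connected $a$-sets through a given vertex (see \cite{BCKL}).

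If $|A|=a$, the first two facts show that for each $\xi$ at least $an-a^2$ points $y\notin A$ have $\Phi_\xi(y)\ne\Phi(y)$. Hence
\begin{equation}\label{small}
w(A)\le e^{O(a)}\rho^{an-a^2}.
\end{equation}
So for some constant $K'$ the polymers of size $a$ contribute at most $N(K'n^2)^a\rho^{an-a^2}$ to (\ref{tail}). For $a\le n/4$ each of these bounds is less than half of the one before. Their sum over $\ell<a\le n/4$ is therefore $O(n^{2\ell+2}(m\rho^{\ell+1})^n)=e^{-\Omega(n)}$.

\medskip

For larger polymers we use the dichotomy again, after a first approximation in the manner of Sapozhenko. Let the defects of $f$ form a polymer $A$ with $n/4<|A|\le Nn^{-1/8}$. Each element of $f\setminus\Phi$ has at least $n$ $\Gamma$-neighbors in $\Phi$. Build a set $T\subseteq f\setminus\Phi$ greedily, writing $F$ for the set of $\Gamma$-neighbors of $T$ in $\Phi$: while some element of $f\setminus\Phi$ has at least $n/2$ neighbors in $\Phi\setminus F$, add the first such element to $T$. At the end put $\tau=|T|$, and let $S$ be the set of vertices of $\Gamma$ outside $\Phi$ with more than $n/2$ neighbors in $F$. As $\Gamma$ has maximum degree at most $2qn$,
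$$
n\tau/2\le|F|\le2qn\tau,\qquad|S|\le4q|F|\le8q^2n\tau,\qquad f\subseteq C_0:=S\cup(\Phi\setminus F).
$$

Each point of $A$ has more than $n/(2q)$ neighbors that occur as first coordinates in $F$. Taking $j=\lfloor n/(4q)\rfloor$ points of $A$ gives $|F|\ge jn/(2q)-j^2=\Omega(n^2)$, so $\tau=\Omega(n)$. Also, each point of $A$ is within distance $2$ of a point occurring in $T$. The points occurring in $T$ are therefore connected by steps of length at most $6$, and for given $\tau$ there are at most $Ne^{O(\tau\ln n)}$ choices for $T$. Note that $T$ determines $F$, $S$ and $C_0$.

Suppose first that $8q^2n\tau\le\gamma N/2$. Any $C\subseteq C_0$ differs from $\Phi$ at $|F|/q$ or more points. By (\ref{far}) it differs from every other ground state at $\gamma N-|S|\ge8q^2n\tau$ or more points. So $\Delta(C)\ge n\tau/(2q)$. Since $W(C_0)\le|S|/\kappa$, we may apply Lemma \ref{cont} with $s=O(n\tau)$, and then Lemma \ref{dich}. The contribution of these $f$ to (\ref{tail}) is at most
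$$
\sum_{\tau=\Omega(n)}N\exp\left\{O(\tau\ln^2n)-\Omega(\tau n^{1/4})\right\}=\exp\{-\Omega(n^{5/4})\}.
$$

Suppose instead that $8q^2n\tau>\gamma N/2$, so that $|F|=\Omega(N)$. As $|A|=o(N)$ there are $e^{o(N)}$ choices for $f\setminus\Phi$, and each determines $F$. The coloring $f$ lies in $(f\setminus\Phi)\cup(\Phi\setminus F)$, which has excess at most $|A|/\kappa-\kappa|F|=-\Omega(N)$. These $f$ contribute $e^{-\Omega(N)}$, and (\ref{tail}) is proved.

\medskip

Consider the colorings that have at most $Nn^{-1/8}$ defects relative to $\Phi$ but are not close to $\Phi$. Separating the clusters of size at most $\ell$ from the others and using (\ref{tail}), we see that their weight is at most
\begin{equation}\label{notclose}
Z_0\,\Xi(\Phi)\left(\exp\{e^{-\Omega(n)}\}-1\right)=e^{-\Omega(n)}Z_0\,\Xi(\Phi).
\end{equation}

If $f$ is close to $\Phi$ then each point has at most $\ell$ defects among its neighbors, so there are at most $\ell N/(2n)$ defects. If $f$ is close to two distinct ground states $\Phi,\Phi'$, then $f\subseteq(\Phi\cap\Phi')\cup X$ for some $X$ with $|X|\le\ell N/n$. There are $e^{o(N)}$ choices for $X$, and by (\ref{far}) each gives a set of excess at most $|X|/\kappa-\kappa(\gamma N-|X|)=-\Omega(N)$. By (\ref{few}), the weight of such $f$, summed over all pairs $\Phi,\Phi'$, is at most $Z_0e^{-\Omega(N)}$.

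Since $\cG\ne\emptyset$ and $\Xi(\Phi)\ge1$, this bound together with (\ref{global}) and (\ref{notclose}) gives the first two assertions of Theorem \ref{structure}. The others are (\ref{few}) and (\ref{far}).

\medskip

It remains to estimate $\Xi(\Phi)$. It equals $P(1)$, where $P(t)=\sum w(A)t^{|A|}$ and the sum is over the sets $A$ whose clusters all have size at most $\ell$. Call two polymers incompatible if they are within distance $2$ of each other. Then $P(t)$ is the sum, over all families of pairwise compatible polymers of size at most $\ell$, of the product of their weights $w(A)t^{|A|}$. The theorem of Koteck\'y and Preiss \cite{KoP} says that such a sum is non-zero, for complex $t$, provided that each of these polymers $A$ satisfies
$$
\sum_{A'\ \mathrm{incompatible\ with}\ A}w(A')\,|t|^{|A'|}e^{|A'|}\le|A|.
$$
If $|t|\le t_0:=\rho^{-n}n^{-5}$, then by (\ref{small}) the left side is $|A|\,O(n^2)\sum_{a=1}^{\ell}O(n^{2a-5a})=O(|A|/n)$. So all the zeros $\zeta$ of $P$, of which there are at most $N$, satisfy $|\zeta|>t_0$.

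Since $P(t)=\prod_\zeta(1-t/\zeta)$, the coefficient of $t^j$ in $\ln P(t)$ has modulus at most $Nt_0^{-j}$. For $j\le\ell$ this coefficient is $L_j(\Phi)$, because $P(t)$ agrees with $\sum z_j(\Phi)t^j$ up to degree $\ell$. Therefore
$$
\Big|\ln\Xi(\Phi)-\sum_{j=1}^{\ell}L_j(\Phi)\Big|\le2Nt_0^{-\ell-1}=2n^{5\ell+5}(m\rho^{\ell+1})^n=e^{-\Omega(n)},
$$
and Theorem \ref{count} follows from Theorem \ref{structure}.

\section{Proof of Corollary \ref{col}}\label{sec-col}

We first list the ground states for $H=K_q$ with unit weights, for any $q\ge3$ and $m=2k+1$. If $A_t\sim A_{t+1}$ for all $t$, then each color occupies an independent set of the $m$-cycle, so $\sum|A_t|\le qk$. Under this constraint $\prod|A_t|$ is largest exactly when the sum is $qk$ and the sizes differ by at most $1$. This is achieved by giving color $c$ to the positions $2j$ with $(c-1)k\le j<ck$. Hence $\Phi$ is a ground state if and only if its list sizes differ by at most $1$ and each $M_c=\{x:c\in\Phi(x)\}$ is an independent set with $k$ points on every line.

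The independent sets with $k$ points on every line (compare \cite{AJ}) are the sets
$$
\{x:a\cdot x+s\in I\},\qquad a\in\{\pm1\}^n,\quad a_n=1,\quad s\in\Z_m,
$$
where $I=\{1,3,\dots,m-2\}$. Indeed, such a set meets the line over $y\in\Z_m^{n-1}$ in a translate $I-\psi(y)$, and independence says that $\psi$ changes by $\pm1$ along each edge. As $m$ is odd, $\psi$ has constant slope on each line. Adjacent parallel lines have the same slope, since otherwise $\psi$ would take equal values at two adjacent points. So $\psi$ is affine.

Now let $m=3$, so that the $M_c$ are hyperplanes drawn from $2^{n-1}$ parallel classes. The list sizes differ by at most $1$ exactly when the variance of $|\Phi(x)|$ is $0$ (if $3\mid q$) or $2/9$ (otherwise). Different parallel classes are uncorrelated, and a class whose hyperplanes are used $n_0,n_1,n_2$ times contributes $\frac19\sum_{i<j}(n_i-n_j)^2$. So the ground states are obtained as follows. Split off $\lfloor q/3\rfloor$ triples of colors and let each triple use the three hyperplanes of some class. Let any remaining colors use distinct hyperplanes of a single class.

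For $q\in\{4,5,6\}$ all lists have size at most $2$, so we may take $\rho=1/2$ and $\ell=1$. By (\ref{w}), $L_1(\Phi)$ is the sum of $2^{-n}/|\Phi(x)|$ over the pairs $(x,c)$ such that $c\notin\Phi(x)$ and all $n$ neighbors of $x$ in $M_c$ have lists of size $2$. Note that $3^{n-1}2^{-n}=\sigma/2$. Note also that if $a'$ is the normal of a class not containing $M_c$, then on these neighbors $a'\cdot y$ takes exactly the two values $a'\cdot x\pm1$.

For $q=4$ there are $36\cdot2^{n-1}$ ground states that use a single class. Each point with a list of size $1$ lies in two contributing pairs, so $L_1=2\sigma$. In the other $O(4^n)$ ground states only the color outside the triple contributes, and $L_1=\sigma$.

For $q=5$ there are $90\cdot2^{n-1}$ ground states that use a single class. The three hyperplanes contribute $\sigma/2$, $\sigma/2$ and $2\sigma$, so $L_1=3\sigma$. In the other $O(4^n)$ ground states the two colors outside the triple contribute $3\sigma/4$ each. The triple contributes $\sigma$, all from points with lists of size $1$. So $L_1=5\sigma/2$.

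For $q=6$ all lists have size $2$, so $L_1=3^n\cdot4\cdot2^{-n-1}=3\sigma$ for every ground state. The number of ground states is
$$
720\binom{2^{n-1}}{2}+90\cdot2^{n-1}=(1+o(1))\,90\cdot4^n.
$$

Since $\eta=2,4,8$ for $q=4,5,6$ respectively, Corollary \ref{col} follows from Theorem \ref{count}.

\end{document}
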